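\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\FPP}{FPP}
\DeclareMathOperator{\ord}{ord}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fG}{\mathfrak G}
\newcommand{\fC}{\mathfrak C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cX}{\mathcal X}
\newcommand{\cD}{\mathcal D}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bC}{\mathbb C}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\kk}{\mathbf k}
\newcommand{\hh}{\hat h}
\newcommand{\hc}{h_{\mathrm{crit}}}

\begin{document}

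\title[Hilbert irreducibility for all iterates]{Hilbert irreducibility for all iterates of generic polynomials and generic rational functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By theorems of Odoni and Juul, the $n$-th iterate of the generic polynomial or rational function of degree $d$ has Galois group $[S_d]^n$. Hilbert's theorem transfers this to a number field one $n$ at a time. Taking as input Vojta's inequality, proofs of which have recently been announced, we show that a single Hilbert set serves for all $n$. On this set all iterates are irreducible and their Galois groups have bounded index in $[S_d]^n$. For monic centered polynomials the index is one. The main step is that, on a Zariski-open set of maps, the irreducibility of one iterate implies that of all the others, the iterate depending only on $d$ and the degree of the field. As an application, the prime divisors of every orbit have density zero for all maps outside a thin set.
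\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a number field, let $\varphi\in K(x)$ have degree $d\geq2$, and let $\alpha\in\bP^1(K)$. Write $K_n=K(\varphi^{-n}(\alpha))$ and $G_n=\Gal(K_n/K)$. The iterated preimages of $\alpha$ form a rooted tree, so $G_n$ is a subgroup of the wreath power $[S_d]^n$. We say that $\varphi^n(x)-\alpha$ is \emph{irreducible} if $\varphi^{-n}(\alpha)$ consists of $d^n$ points permuted transitively by $G_n$.

Odoni \cite{Odoni} and Juul \cite{Juul} proved, respectively, that the $n$-th iterates of
\[
\fG(x)=x^d+s_{d-1}x^{d-1}+\dots+s_0\quad\text{and}\quad
\Phi(x)=\frac{x^d+s_{d-1}x^{d-1}+\dots+s_0}{u_dx^d+\dots+u_0}
\]
have Galois group $[S_d]^n$ when the coefficients are indeterminates. So for each $n$ there is a Hilbert set of specializations with this group \cite[Corollary 4.3]{Juul}. Applications usually involve all $n$ at once, but an infinite intersection of Hilbert sets may be empty. Over a general Hilbertian field this does happen \cite{DK}. Over number fields, special polynomials with $G_n=[S_d]^n$ for all $n$ were constructed in \cite{Looper,Kadets,Specter,BJ}.

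For $\ell$-adic representations one finite level controls the whole tower, because the Frattini subgroup is open \cite[\S10.6]{Serre}. This argument is not available here, since a subgroup of $[S_d]^{n+1}$ that maps onto $[S_d]^n$ need not even be transitive. We show that one finite level controls the tower nevertheless, for Diophantine reasons.

Our Diophantine input is Vojta's inequality with truncated counting function \cite[Conjecture 2.3]{Vojta}, stated as (V) in Section \ref{vojta}. Two proofs of it were announced in December 2026; see the account in \cite{GCD}. We have not checked those proofs, so we keep (V) as an explicit hypothesis. Let
\[
\fC(x)=x^d+s_{d-2}x^{d-2}+\dots+s_0
\]
be the generic monic \emph{centered} polynomial.

\begin{theorem}\label{hilbert}
Assume \textup{(V)}. For every number field $K$ and every $d\geq2$ there are Hilbert subsets $\cH_0\subseteq K^{d-1}$, $\cH_1\subseteq K^d$ and $\cH_2\subseteq K^{2d+1}$ with the following properties.
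\begin{enumerate}
\item If $f$ is the specialization of $\fC$ at a point of $\cH_0$, then $\Gal(f^n(x)/K)\cong[S_d]^n$ for all $n$.
\item If $\varphi$ is the specialization of $\fG$ at a point of $\cH_1$, or of $\Phi$ at a point of $\cH_2$, then $\varphi^n(x)$ is irreducible for all $n$, and the index of $\Gal(\varphi^n(x)/K)$ in $[S_d]^n$ is bounded as $n\to\infty$.
\end{enumerate}
\end{theorem}

For $d=2$, no Hilbert set makes the index for $\fG$ equal to one (Proposition \ref{optimal}).

Theorem \ref{hilbert} comes from two uniform statements about the maps in a Zariski-open set. For polynomials this is the set $H(d,N,K)$ of \cite{Juul}.

\begin{definition}
If $\varphi$ is a polynomial, put $q=d-1$ and call its finite critical points \emph{free}. Otherwise put $q=2d-2$ and call all its critical points free. We say that $\varphi$ is \emph{$N$-general} if it has $q$ distinct free critical points $c$ and the $q(N+1)$ points $\varphi^m(c)$, $0\leq m\leq N$, are distinct.
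\end{definition}

\begin{theorem}\label{stable}
Assume \textup{(V)}. For all $d\geq2$ and $r\geq1$ there is an $N=N(d,r)$ with the following property. Let $[K:\bQ]\leq r$, let $\varphi\in K(x)$ be $N$-general of degree $d$, and let $\alpha\in\bP^1(K)$. If $\varphi^N(x)-\alpha$ is irreducible over $K$, then so is $\varphi^n(x)-\alpha$ for every $n$.
\end{theorem}

Write $\hh$ for the canonical height of $\varphi$, and $\hc$ for the largest canonical height of a critical point.

\begin{theorem}\label{maximal}
Assume \textup{(V)}. For every $d\geq2$ and every number field $K$ there is an $N=N(d,K)$ with the following property. Let $\varphi\in K(x)$ be $N$-general of degree $d$, let $\alpha\in\bP^1(K)$, and suppose that $G_N=[S_d]^N$. Then $\hc>0$, and $\Gal(K_n/K_{n-1})\cong (S_d)^{d^{n-1}}$ for every $n\geq N$ such that $Nn\,\hh(\alpha)\leq d^n\hc$. In particular, the index of $G_n$ in $[S_d]^n$ is bounded as $n\to\infty$.
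\end{theorem}

The closest earlier results concern low degree. Hindes \cite{Hindes} deduced from Vojta's conjecture that one level decides maximality in certain one-parameter families of quadratic polynomials. Stoll \cite{Stoll} proves unconditionally that the second iterate decides it for $x^2+a$ when $a$ lies in a set of rational numbers of positive density. Finite index theorems for a fixed map, under $abc$ or Vojta's conjecture, appear in \cite{GNT,BT}. They assume that the number of irreducible factors of $\varphi^n(x)-\alpha$ is bounded, whereas here irreducibility is the main thing to be proved. For $d=2$, a new factorization forces a term of the critical orbit to be a square, up to a known factor. For a general map of degree $d\geq3$ there is no such criterion.

In its place we use two height inequalities. Both show that a new factorization at level $\ell$ forces some of the numbers $\varphi^m(c)-\alpha$ to have large square factors. If $\alpha$ has large height, we bound the discriminants of the factors, and find square factors at many bounded levels $m$. If $\alpha$ has small height, an auxiliary function on the curve $\varphi(x)=\varphi(y)$ finds them at the level $m=\ell$. The two ranges overlap, and (V) excludes both outcomes. We argue by compactness, so we obtain no value for $N$. Nor do we bound the index in Theorem \ref{hilbert}(2) independently of $\varphi$.

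Section \ref{prelim} contains preliminaries, and Section \ref{ineq} contains the two inequalities, which are unconditional. Theorems \ref{stable} and \ref{maximal} are proved in Section \ref{main}, and Theorem \ref{hilbert} in Section \ref{generic}. Section \ref{quadratic} treats the obstruction in degree $2$, and Section \ref{applications} gives two applications.

\section{Preliminaries}\label{prelim}

\subsection{General Maps}

A point is \emph{postcritical} if it equals $\varphi^m(c)$ with $c$ critical and $m\geq1$.

\begin{lemma}\label{open}
The $N$-general maps form a dense Zariski-open set among the degree $d$ specializations of each of $\fC$, $\fG$ and $\Phi$.
\end{lemma}

\begin{proof}
The condition is open and invariant under affine conjugation. So it is enough to find one complex example that is a polynomial and one that is not. Take $\varphi_0$ with simple free critical points and distinct critical values. After changes of coordinate in the source and the target, $\varphi_0(0)=0$ and the free critical values are finite and nonzero. For $\varphi=\epsilon\varphi_0$ and $m\geq1$ we have $\varphi^m(c)\sim\epsilon^m\varphi_0'(0)^{m-1}\varphi_0(c)$ as $\epsilon\to0$. Hence $\varphi$ is $N$-general for small $\epsilon\ne0$.
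\end{proof}

\begin{lemma}\label{notpc}
If $\varphi^2(x)-\alpha$ is irreducible over $K$, then $\alpha$ is neither periodic nor postcritical.
\end{lemma}

\begin{proof}
Otherwise $\varphi^{-2}(\alpha)$ would contain a multiple point, or a point of degree at most $2d-2<d^2$ over $K$.
\end{proof}

A \emph{chain} is a sequence of M\"obius transformations with $\mu_k\circ\varphi=\varphi\circ\mu_{k+1}$. Note that $\mu_{k+1}$ determines $\mu_k$, and that $\mu_k$ is the identity if $\mu_{k+1}$ is. Let $\Gamma$ be the group of M\"obius transformations permuting the critical values of $\varphi^2$. Then $\mu_k\in\Gamma$ whenever $\mu_{k+2}$ is defined. If $\varphi$ is $2$-general, there are at least three of these values, so $\Gamma$ is finite.

\begin{lemma}\label{symmetry}
There is an $n=n(d)$ with the following property. If $\varphi\in K(x)$ is $2$-general, $G_n=[S_d]^n$, and $\mu_0,\dots,\mu_{n+2}$ is a chain with $\mu_0(\alpha)=\alpha$, then $\mu_0$ is the identity.
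\end{lemma}

\begin{proof}
As $\mu_n\in\Gamma$, it is defined over the extension of $K$ generated by the critical points. So it permutes $\varphi^{-n}(\alpha)$ and commutes with a subgroup of index at most $q!$ in $G_n$. Suppose that $\mu_0$ is not the identity. Then $\mu_{n-1}$ has at most two fixed points, and hence at most $d^{n-1}/2+1$ cycles on $\varphi^{-(n-1)}(\alpha)$. An element of $(S_d)^{d^{n-1}}$ that commutes with $\mu_n$ is determined by one coordinate in each cycle. Therefore $(d!)^{d^{n-1}/2-1}\leq q!$, which is false for large $n$.
\end{proof}

Results like the next one are proved in much greater generality by Pakovich \cite{Pakovich}.

\begin{lemma}\label{curves}
Let $\kk$ be algebraically closed of characteristic $0$, and let $\varphi\in\kk(x)$ be $N$-general for all $N$. Let $x_k,y_k$ $(k\in\bZ)$ be elements of an extension field, each transcendental over $\kk$, with $\varphi(x_{k+1})=x_k$ and $\varphi(y_{k+1})=y_k$. Suppose that each $\kk(x_k,y_k)$ has transcendence degree one and genus at most one. Then there are $s\in\bZ$ and a periodic chain $(\mu_k)_{k\in\bZ}$ over $\kk$ with $y_k=\mu_k(x_{k+s})$ for all $k$.
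\end{lemma}

\begin{proof}
We first show that each $y_j$ lies in some $\kk(x_k)$. The degree of $\kk(x_k,y_j)/\kk(x_k)$ is nonincreasing in $k$, so it equals a constant $e$ for large $k$. These covers of $\bP^1$ are then pullbacks of one another by iterates of $\varphi$, and they have genus at most one. Suppose that $e>1$. The set $B_k$ of branch points satisfies $2\leq\#B_k\leq2e$ and $\varphi(B_{k+1})\subseteq B_k$. Moreover, $B_{k+l}$ contains every point of $\varphi^{-l}(B_k)$ at which $\varphi^l$ is unramified.

A point that is not a critical value of $\varphi$ has the form $\varphi^m(c)$, $m\geq1$, in at most one way, and then $m\geq2$. So it has at least $d^l-2d^{l-2}$ unramified preimages under $\varphi^l$. It follows that $B_k$ consists of critical values of $\varphi$ for all large $k$. But then $B_{k+1}$ contains $\varphi(c)$ for a free $c$, and $\varphi^2(c)\in B_k$ is not a critical value. Hence $e=1$. By symmetry, each $x_j$ lies in some $\kk(y_k)$.

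The monodromy group of $\varphi$ is transitive and generated by transpositions, so it is $S_d$. By \cite[Theorem 3.1]{Juul}, this fact and the absence of critical orbit relations imply that the monodromy group of $\varphi^n$ is $[S_d]^n$. The blocks of $[S_d]^n$ are the sets of leaves above a vertex. So the only fields between $\kk(x_0)$ and $\kk(x_n)$ are the $\kk(x_j)$, and likewise for $y$.

Thus $\kk(x_0,y_0)=\kk(x_a)=\kk(y_b)$ for some $a,b$. Comparing degrees gives $\kk(x_{a+l})=\kk(y_{b+l})$ for all $l\geq0$. With $s=a-b$ we get a chain with $y_k=\mu_k(x_{k+s})$ for $k\geq b$. Its terms lie in the finite set $\Gamma$ and each determines its predecessor, so it is periodic. Extend it periodically to $\bZ$ and apply $\varphi$.
\end{proof}

\subsection{Heights}

Absolute values on a number field $L$ extend the usual ones on $\bQ$. Sums $\sum_v$ carry the weights $[L_v:\bQ_v]/[L:\bQ]$, so they do not change when $L$ is enlarged. We write $\|\cdot\|_v$ for the maximum norm, $h$ for the Weil height, and $\fd(L)=\log|\operatorname{disc}L|/[L:\bQ]$. If $L$ has bounded degree and is generated over a subfield $L_0$ by elements of height at most $B$, then
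\begin{equation}\label{disc}
\fd(L)\leq\fd(L_0)+O(B+1)
\end{equation}
by \cite{Mahler,Sil84}. The \emph{weight} of a set $\Sigma$ of primes of $L$ is
\[
w(\Sigma)=\frac1{[L:\bQ]}\sum_{\fp\in\Sigma}\log N\fp .
\]

For points $x\ne y$ of $\bP^1$ with homogeneous coordinates $X,Y$, and for finite $v$, put
\[
\lambda_v(x,y)=-\log\frac{|X\wedge Y|_v}{\|X\|_v\|Y\|_v}\geq0 .
\]
Given a place of $\Qb$ above a prime $\fp$ of $L$, let $\ord_\fp(x,y)$ be the same quantity, scaled so that a uniformizer of $\fp$ has order $1$. We write $x\equiv y$ if $x$ and $y$ have the same reduction. For $x\ne y$ in $\bP^1(L)$, let $\Sigma(x,y)$ be the set of $\fp$ with $\ord_\fp(x,y)\geq1$, and let $\Sigma^1(x,y)$ be the set with $\ord_\fp(x,y)=1$. The product formula gives
\begin{equation}\label{liouville}
w(\Sigma(x,y))\leq 2w(\Sigma(x,y))-w(\Sigma^1(x,y))\leq h(x)+h(y)+\log2 .
\end{equation}

Call a $2$-general map \emph{normalized} if $0$ is a critical point with $\hh(0)=\hc$, if $\varphi(0)=1$, and if either $\varphi$ is a polynomial or $\varphi(1)=\infty$. Any $2$-general map is conjugate to a normalized one, over the field obtained by adjoining its critical points. For polynomials we use an affine conjugacy.

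In the rest of this section and in Section \ref{ineq}, $\varphi$ is normalized and its coefficients generate a field of bounded degree. Implied constants and constants $C$ depend only on $d$ and this bound. Put $H=1+h(\varphi)$, where $h(\varphi)$ is the height of the coefficient vector. Then $\hh=h+O(H)$, and the critical points have height $O(H)$.

\begin{lemma}\label{critical}
If $\varphi$ is $N$-general and $N$ is sufficiently large, then $H\ll\hc\ll H$.
\end{lemma}

\begin{proof}
The upper bound is clear. Let $h_M\geq1$ be an ample height on the moduli space of maps of degree $d$. Some conjugate of $\varphi$ has height $O(h_M(\varphi))$ \cite[Lemma 6.32]{SilMod}, and normalizing that conjugate gives $H\ll h_M(\varphi)$. Ingram \cite{Ingram} proved that $h_M(\varphi)\ll\hc+1$ for all maps other than Latt\`es maps, and these are not $5$-general. It remains to treat the maps with $\hc\leq1$, which are finite in number by Northcott's theorem. Those with $\hc=0$ are postcritically finite, so they are excluded once $N$ is large.
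\end{proof}

Let $F=(P,Q)$ be a homogeneous lift of $\varphi$ having a coefficient equal to $1$. For a polynomial we take $Q(x,1)=1$. Since $0$ is a simple critical point,
\begin{equation}\label{psi}
\Psi(x,y):=\frac{P(x,1)Q(y,1)-P(y,1)Q(x,1)}{x-y}=a(x+y)+(\text{higher terms})
\end{equation}
with $a\neq0$. Put
\[
\Lambda_v=\log^+\|F\|_v+\log^+|\Res F|_v^{-1}+\log^+|a|_v^{-1}+\log^+|d!|_v^{-1},
\]
increased by $1$ if $v$ is archimedean. Let $S$ be the set of $v$ with $\Lambda_v>0$. Then $\sum_v\Lambda_v\ll H$, and the primes in $S$ have weight $O(H)$. Outside $S$, the reduction $\bar\varphi$ is separable of degree $d$ and has local degree $2$ at $0$.

The escape rate $g_v(X)=\lim d^{-k}\log\|F^k(X)\|_v$ satisfies $\sum_vg_v(X)=\hh(x)$. The usual resultant estimate gives, uniformly for $k\geq0$,
\begin{equation}\label{green}
\begin{split}
\log\|F(X)\|_v&=d\log\|X\|_v+O(\Lambda_v),\\
\log\|F^k(X)\|_v&=d^kg_v(X)+O(\Lambda_v).
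\end{split}
\end{equation}

\subsection{Ramification}

\begin{lemma}\label{inertia}
Suppose that $\varphi$, its critical points and $\alpha$ are defined over $L$, and that $\alpha$ is not postcritical. Fix a place of $\Qb$ above a prime $\fp\notin S$ of $L$, with inertia group $I$.
\begin{enumerate}
\item Let $c$ be critical, $m\geq1$ and $\ord_\fp(\varphi^m(c),\alpha)=1$. The points $x\in\varphi^{-m}(\alpha)$ with $x\equiv c$ form one $I$-orbit, of some size $e\geq2$, and $\ord_\fp(x,c)=1/e$ for each of them.
\item If $I$ moves $x$, then $\sum_{y\in Ix,\,y\neq x}\ord_\fp(x,y)\geq1/2$.
\item $I$ moves at most $2\sum d^{\ell-m}$ points of $\varphi^{-\ell}(\alpha)$. The sum is over the pairs $(c,m)$ with $1\leq m\leq\ell$ and $\varphi^m(c)\equiv\alpha$, critical points being counted with multiplicity.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose integral coordinates centered at $c$ and at $\alpha$. On the residue disc of $c$, the map $\varphi^m$ is then an integral power series with nonzero reduction, no linear term, and a uniformizer as constant term. Its Weierstrass polynomial is Eisenstein of degree $e\geq2$.

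(2) We may assume that $x$ is integral. Let $e\geq2$ be its degree over the maximal unramified extension of $L_\fp$. The sum is the valuation of the derivative at $x$ of its minimal polynomial. This is at least the valuation of the different, which is at least $(e-1)/e$.

(3) A point moved by $I$ reduces to a multiple point of $\bar\varphi^{-\ell}(\bar\alpha)$. A point of multiplicity $e\geq2$ contributes at least $e/2$ to the ramification divisor of $\bar\varphi^\ell$. By the chain rule, the part of this divisor above $\bar\alpha$ has degree $\sum d^{\ell-m}$.
\end{proof}

\subsection{Vojta's Inequality with Moving Targets}\label{vojta}

Let $\cX$ be a smooth projective variety over a number field $k$, and let $\cD$ be a normal crossings divisor on $\cX$. Fix an integral model. For an algebraic point $z\notin\cD$, let $N^{(1)}(\cD,z)$ be the weight of the set of primes of $k(z)$ at which $z$ reduces into $\cD$. Our hypothesis is the following, for all such $\cX$ and $\cD$.

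\begin{itemize}
\item[(V)] \emph{Given an ample divisor $\mathcal A$, an integer $r$ and $\epsilon>0$, there is a proper Zariski-closed subset of $\cX$ outside which all points $z$ with $[k(z):k]\leq r$ satisfy}
\[
h_{K_\cX+\cD}(z)\leq N^{(1)}(\cD,z)+\fd(k(z))+\epsilon h_{\mathcal A}(z)+O(1).
\]
\end{itemize}

By the lower bound for the different, $N^{(1)}+\fd$ can only increase if it is computed in a larger field than $k(z)$.

We will apply (V) to sequences of counterexamples. Fix a nonprincipal ultrafilter on the set of indices $i$, and real numbers $T=(T_i)$ tending to infinity. Limits and the symbols $o$ and $O$ are taken along the ultrafilter. A statement about sequences is understood to hold for a set of $i$ in the ultrafilter, and we suppress the index. Sequences of algebraic numbers of bounded degree then form an algebraically closed field. Those of height $o(T)$ form an algebraically closed subfield $\kk$, which contains $\Qb$. Let $L$ be a sequence of number fields of bounded degree.

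The next proposition is our only use of (V). For $s=1$, part (1) is an arithmetic counterpart of Yamanoi's theorem \cite{Yamanoi}. For part (2), compare \cite{Ih}.

\begin{proposition}\label{moving}
Assume \textup{(V)}.
\begin{enumerate}
\item Let $\xi_1,\dots,\xi_s\in\bP^1(L)$ have height $O(T)$ and be algebraically independent over $\kk$. Let $A\subset\bP^1(\kk)$ be finite. Let $\Sigma$ be the set of primes of $L$ lying below a place at which some $\xi_j$ is congruent to a point of $A$. Then
\[
w(\Sigma)+\fd(L)\geq(\#A-2)\sum_jh(\xi_j)-o(T).
\]
\item Suppose that $\fd(L)=o(T)$, that $x,y\in\bP^1(L)$, and that $\kk(x,y)$ has transcendence degree one over $\kk$. Then $\kk(x,y)$ has genus at most one.
\end{enumerate}
\end{proposition}

\begin{proof}
In (1), let $X=(\bP^1)^s$ and let $D$ be the union of the fibers above $A$ of the $s$ projections. In (2), let $X$ be the smooth projective model of $\kk(x,y)$ and let $D=0$. In both cases we are given a generic point $z$ of $X$ over $\kk$.

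The pair $(X,D)$, the points of $A$ and the coordinate functions are defined over a subfield of $\kk$ that is finitely generated over $\Qb$. This is the function field of a smooth projective variety $B$. Its inclusion in $\kk$ is a point $b\in B(\kk)$, of height $o(T)$. By spreading out and resolving singularities, we obtain a smooth projective $\cX$, a normal crossings divisor $\cD$, and a morphism $\pi:\cX\to B$ with generic fiber $(X,D)$, all defined over a number field $k$. Now $z$ is a sequence of points of $\cX$ of bounded degree, lying above $b$, and it avoids every fixed proper closed subset. It is defined over $L'=L\cdot k(b)$, and $\fd(L')\leq\fd(L)+o(T)$ by \eqref{disc}.

A divisor on $\cX$ that misses the generic fiber lies between $-\pi^*E$ and $\pi^*E$ for some effective divisor $E$ on $B$. So its height at $z$ is $o(T)$. Consequently, a divisor whose restriction to $X$ is linearly equivalent to an effective divisor has height at least $-o(T)$ at $z$.

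In (1) this gives $h_{\mathcal A}(z)=O(T)$ and $h_{K_\cX+\cD}(z)=(\#A-2)\sum h(\xi_j)+o(T)$. Over a dense open subset $U$ of an integral model of $B$, the pair $(\cX,\cD)$ is $U\times(\bP^1)^s$ with the divisors $\xi_j=a$, $a\in A$. The primes of $L'$ at which $b$ reduces outside $U$ have weight $o(T)$. Every other prime at which $z$ reduces into $\cD$ lies above $\Sigma$. Apply (V) and let $\epsilon\to0$.

In (2), suppose that the genus is at least two. Then $K_X$ is ample, so $h_{\mathcal A}(z)\leq mh_{K_\cX}(z)+o(T)$ for some $m\geq1$. Now (V) with $\epsilon<1/m$ gives $h_{\mathcal A}(z)=o(T)$. Hence $x$ and $y$ are defined over $\kk$, a contradiction.
\end{proof}

\section{Two Height Inequalities}\label{ineq}

Both inequalities use a basis adapted to $\varphi$, of the kind used by Baker \cite{Baker}.

\begin{lemma}\label{basis}
The binary forms of degree $m$ have a basis $e_0,\dots,e_m$, each member of which is a product of $O(\log(m+2))$ coordinates of iterates $F^k$, $k\geq0$. In particular, the $e_j$ have integral coefficients outside $S$, and
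\[
\log|e_j(X)|_v\leq mg_v(X)+C\Lambda_v\log(m+2).
\]
\end{lemma}

\begin{proof}
For $m\leq2d-2$ use monomials. Otherwise write $m=m'+dm''$ with $d-1\leq m'\leq2d-2$. Every form of degree at least $2d-1$ lies in the ideal $(P,Q)$. Applying this $m''$ times, we see that the forms of degree $m$ are spanned by products of a monomial of degree $m'$ and a form $e\circ F$ with $\deg e=m''$. Induction gives a spanning set of the required shape, and we extract a basis. The bound follows from \eqref{green}.
\end{proof}

The first inequality is a dynamical form of Mahler's bound for the discriminant \cite{Mahler}, and is close to the main theorem of \cite{Baker}. We need the exact coefficient of the main term. Call a place $v$ \emph{admissible} if $v\notin S$ and, when $\varphi$ is a polynomial, $|\alpha|_v\leq1$.

\begin{proposition}\label{vandermonde}
Suppose that $\alpha$ is not postcritical, and let $A\subseteq\varphi^{-\ell}(\alpha)$ have $M\geq1$ elements. Then
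\[
\sum_{v\ \mathrm{admissible}}\ \sum_{\substack{x,y\in A\\x\neq y}}\lambda_v(x,y)\leq\frac q{d-1}\cdot\frac{M^2\hh(\alpha)}{d^\ell}+CHM\log M,
\]
where the inner sum is over ordered pairs.
\end{proposition}

\begin{proof}
Let $A=\{x_1,\dots,x_M\}$. We may assume that $M\geq2$. Suppose first that $\varphi$ is not a polynomial, and take the basis of Lemma \ref{basis} in degree $M-1$. Then
\[
\Delta:=\det(e_j(X_i))=\delta\prod_{i<j}X_i\wedge X_j,
\]
where $\delta\neq0$ is integral outside $S$. For every $v$,
\[
\log|\Delta|_v\leq(M-1)\sum_ig_v(X_i)+C\Lambda_vM\log M.
\]
For $v\notin S$ we have $g_v=\log\|\cdot\|_v$, so we may subtract $\sum_{i<j}\lambda_v(x_i,x_j)$ from the right side. Since $\hh(x_i)=\hh(\alpha)/d^\ell$, the product formula gives the result.

If $\varphi$ is a polynomial, use instead $e_j=\prod_k(\varphi^k)^{j_k}$ for $0\leq j<M$, where $j=\sum j_kd^k$ is the expansion in base $d$. This polynomial has degree $j$. Here $g_v(x_i,1)=g_v(\alpha,1)/d^\ell$ for every $i$, so
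\[
\log|\det(e_j(x_i))|_v\leq\binom M2\frac{g_v(\alpha,1)}{d^\ell}+C\Lambda_vM\log M .
\]
At an admissible place the right side is $0$, the $x_i$ are integral, and the left side is at most $-\sum_{i<j}\lambda_v(x_i,x_j)$. Apply the product formula again.
\end{proof}

Call $x,y\in\bP^1(\Qb)$ \emph{siblings} if $x\neq y$ and $\varphi(x)=\varphi(y)$. The second inequality bounds the quantity
\[
R(x,y)=\sum_{v\notin S}\min\{\lambda_v(x,0),\lambda_v(y,0)\},
\]
which measures the primes at which two siblings meet at the critical point $0$. The proof follows the auxiliary function method of Sprind\v zuk for Hilbert's theorem; compare \cite{Bombieri}. The adapted basis reduces the usual error $O(H)$ to $\epsilon H$. This matters because the main term is itself of size $H$.

\begin{proposition}\label{runge}
For every $\epsilon>0$ there is a constant $C_\epsilon$ such that all siblings $x,y$ with $[\bQ(x):\bQ]>C_\epsilon$ satisfy
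\[
R(x,y)\leq\frac{\hc}{d-1}+\epsilon H+C_\epsilon\hh(x).
\]
\end{proposition}

\begin{proof}
The monodromy group $S_d$ of $\varphi$ is doubly transitive. So the curve $\Psi=0$, which has bidegree $(d-1,d-1)$ in $\bP^1\times\bP^1$, is irreducible. By \eqref{psi} it has a branch $(u,\theta(u))$ through $(0,0)$, where $\theta(u)=-u+\cdots$. Let $t$ be a large integer and put $m=t^2$. We look for a nonzero form
\[
W(X,Y)=\sum_{j=0}^m\sum_{k=0}^{d-2}a_{jk}\,e_j(X)\,Y_0^kY_1^{d-2-k}
\]
whose restriction to this branch is divisible by $u^t$. This imposes $t$ linear equations on $M=(m+1)(d-1)$ unknowns.

We bound the heights of these equations. By \eqref{green}, if $\|X'-X\|_v\leq\rho\|X\|_v$ with $\rho\leq1$, then
\[
\|F(X')-F(X)\|_v\leq e^{C\Lambda_v}\rho\|F(X)\|_v.
\]
The iterates $F^k$ occurring in $e_j$ have $k\leq\log_dm$. So on a disc $\log|u|_v<-C\Lambda_v\log m$ we have
\[
\log|e_j(u,1)|_v\leq mg_v(0,1)+O(\Lambda_v\log m).
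\]
The coefficients of $\Psi/a$ have size at most $e^{O(\Lambda_v)}$. If $C$ is large enough, the contraction principle shows that $\theta$ converges on this disc, with $|\theta|_v\leq1$. By Cauchy's estimate, the first $t$ Taylor coefficients of $e_j(u,1)\theta(u)^k$ have logarithmic size at most $mg_v(0,1)+O(\Lambda_vt\log m)$. Hence every equation has height at most $B=m\hc+CHt\log m$.

We apply Siegel's lemma in the form of Bombieri and Vaaler \cite[\S2.9]{BG}, over the field $L_0$ generated by the coefficients of $\varphi$. It gives a nonzero solution $\mathbf a=(a_{jk})$ with
\[
h(\mathbf a)\leq\frac{\fd(L_0)}2+\frac t{M-t}(B+\log M)\leq\frac{t\hc}{d-1}+O(H\log t).
\]
The second inequality uses \eqref{disc} and $\hc\ll H$.

As $W$ has degree $d-2$ in $Y$, it has only $O(m)$ zeros on the curve $\Psi=0$, and these have degree $O(m)$. So $W(X,Y)\neq0$ and $x\ne0$ if $C_\epsilon$ is large in terms of $t$. For every $v$,
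\[
\log|W(X,Y)|_v\leq\log\|\mathbf a\|_v+mg_v(X)+(d-2)g_v(Y)+C\Lambda_v\log m .
\]
Suppose that $v\notin S$ and $x\equiv y\equiv0$. Then $\theta$ has $v$-integral coefficients and $y=\theta(x)$, by Hensel's lemma. The vanishing condition allows us to subtract $t\lambda_v(x,0)$ from the right side. Since $\hh(y)=\hh(x)$, the product formula yields
\[
tR(x,y)\leq\frac{t\hc}{d-1}+O(H\log t)+(m+d-2)\hh(x).
\]
It remains to choose $t$ large in terms of $\epsilon$.
\end{proof}

\section{Galois Groups of $\varphi^n(x)-\alpha$}\label{main}

In this section we assume (V) and use the conventions of Section \ref{vojta}. Thus $\varphi$ is a sequence of normalized $N$-general maps with $N\to\infty$, and $\ell\to\infty$ is a sequence of levels. The fields $L$ have bounded degree and contain the coefficients and the critical points of $\varphi$. By Lemma \ref{critical}, $H\ll\hc\ll H$. The scale $T$ will always satisfy $H=o(T)$. So $\varphi$ is a rational function over $\kk$ that is $n$-general for every fixed $n$.

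\subsection{Base Points of Small Height}

We first consider the situation in which
\begin{equation}\label{small}
\begin{gathered}
T=d^\ell\hc,\qquad\fd(L)=o(T),\\
\alpha\in\bP^1(L)\text{ is not postcritical},\qquad h(\alpha)=o(T).
\end{gathered}
\end{equation}
For fixed $k\in\bZ$ put $x_k=\varphi^{\ell-k}(0)$. Then $h(x_k)=d^{-k}T+o(T)$, so $x_k$ is transcendental over $\kk$.

\begin{lemma}\label{simple}
Under \eqref{small} we have $w(\Sigma^1(x_0,\alpha))=T+o(T)$.
\end{lemma}

\begin{proof}
Apply Proposition \ref{moving}(1) to $x_k$ and the $d^k$ points of $\varphi^{-k}(\alpha)$. Outside $S$, a congruence between $x_k$ and one of these points gives $x_0\equiv\alpha$. Hence $w(\Sigma(x_0,\alpha))\geq(1-2d^{-k})T-o(T)$ for every $k\geq1$. Now use \eqref{liouville}.
\end{proof}

Given $\Sigma\subseteq\Sigma^1(x_0,\alpha)\setminus S$, call an ordered pair of siblings $x,y\in\varphi^{-\ell}(\alpha)$ \emph{linked} if $x\equiv y\equiv0$ at some place above a prime of $\Sigma$. By Lemma \ref{inertia}(1), linked points lie in one orbit of the inertia group of that place.

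\begin{proposition}\label{linked}
Assume \eqref{small}. Suppose that $w(\Sigma)=T+o(T)$, and that the least degree of a point of $\varphi^{-\ell}(\alpha)$ tends to infinity. Then the proportion of linked pairs, among the $(d-1)d^\ell$ ordered pairs of siblings in $\varphi^{-\ell}(\alpha)$, tends to $1$.
\end{proposition}

\begin{proof}
At a place above $\fp\in\Sigma$, there are $e$ points $x\equiv0$ in $\varphi^{-\ell}(\alpha)$ for some $e$, each with $\ord_\fp(x,0)=1/e$. Each has exactly one sibling congruent to $0$, because $\bar\varphi$ has local degree $2$ at $0$. Summing over places, we get
\[
\sum_{(x,y)\ \mathrm{linked}}R(x,y)\geq w(\Sigma)=(1+o(1))d^\ell\hc.
\]
On the other hand, $\hh(x)=\hh(\alpha)/d^\ell=o(H)$. So Proposition \ref{runge} bounds every term by $(1+o(1))\hc/(d-1)$, uniformly in the pair.
\end{proof}

\subsection{Irreducibility}

\begin{proof}[Proof of Theorem \ref{stable}]
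Suppose that the theorem is false. Then there is a sequence of counterexamples with $N\to\infty$, and there are levels $\ell>N$ such that $\varphi^{\ell-1}(x)-\alpha$ is irreducible over $K$ and $\varphi^\ell(x)-\alpha$ is not. By Lemma \ref{notpc}, $\alpha$ is not postcritical. Every Galois orbit in $\varphi^{-\ell}(\alpha)$ therefore contains between $1$ and $d-1$ preimages of each point of $\varphi^{-(\ell-1)}(\alpha)$.

Let $K'$ be obtained from $K$ by adjoining the critical points, and conjugate $(\varphi,\alpha)$ over $K'$ so that $\varphi$ is normalized. Let $L\subseteq K'$ be generated over $\bQ$ by the new coefficients, critical points and base point. By \eqref{disc},
\[
\fd(L)\ll H+\hh(\alpha).
\]
We work over $L$ because we have no such bound for $K$. Let $E$ be the Galois closure of $K'/L$, which has bounded degree. Call the orbits of $\Gal(\Qb/E)$ on $\varphi^{-\ell}(\alpha)$ \emph{classes}. There is an $\eta=\eta(d,r)>0$ such that
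\begin{itemize}
\item every class has at least $\eta d^\ell$ points;
\item every class has at most $d-1$ points in each fiber of $\varphi$;
\item $\Gal(\Qb/L)$ permutes the classes.
\end{itemize}

Let $m_0$ be any fixed integer with $4d^{-m_0}<\eta$. Let $\fp\notin S$ be a prime of $L$ such that
\begin{equation}\label{late}
\varphi^m(c)\not\equiv\alpha\quad\text{for all critical points $c$ and all $1\leq m\leq m_0$.}
\end{equation}
By Lemma \ref{inertia}(3), an inertia group above $\fp$ acts trivially on $\varphi^{-m_0}(\alpha)$ and moves at most $4d^{\ell-m_0}$ points of $\varphi^{-\ell}(\alpha)$. It therefore fixes a point of each class, and so \emph{it preserves each class}. We now distinguish two cases.

\smallskip
\emph{Case 1: $\hh(\alpha)=O(\ell H)$.} Put $T=d^\ell\hc$. Then \eqref{small} holds. By \eqref{liouville}, the primes violating \eqref{late} have weight $o(T)$. Remove them, together with $S$, from $\Sigma^1(x_0,\alpha)$. By Lemma \ref{simple}, the remaining set $\Sigma$ has weight $T+o(T)$. Linked points lie in the same class, so the proportion of linked pairs is at most $(d-2)/(d-1)$. This contradicts Proposition \ref{linked}.

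\smallskip
\emph{Case 2: $\hh(\alpha)/(\ell H)\to\infty$.} Put $T=\hh(\alpha)$. Now $\alpha$ is transcendental over $\kk$, and $\fd(L)=O(T)$. For free $c$ and fixed $m\geq1$, the points $\varphi^m(c)$ are distinct elements of $\bP^1(\kk)$. Define
\[
\delta(c,m)=1-\lim\frac{w(\Sigma(\varphi^m(c),\alpha))}T .
\]
These numbers are nonnegative by \eqref{liouville}. By Proposition \ref{moving}(1), every finite sum of them is at most $2+\lim\fd(L)/T$. So we may choose $m_0$ as above, and so large that $\delta(c,m)\leq1/(8d)$ for all $m>m_0$.

Let $c$ be free and $m_0<m\leq m_0+2$. From $\Sigma^1(\varphi^m(c),\alpha)$ remove $S$, and remove the primes at which two distinct critical values of $\varphi^{m_0+2}$ are congruent. Call the remaining set $\Sigma_{c,m}$. We have removed weight $O(H)$, so \eqref{liouville} gives
\[
w(\Sigma_{c,m})\geq\Bigl(1-\frac1{4d}-o(1)\Bigr)T.
\]
The sets $\Sigma_{c,m}$ are disjoint, and their primes satisfy \eqref{late}. These primes are also admissible, since $\infty$ is a critical value when $\varphi$ is a polynomial.

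Partition $\varphi^{-\ell}(\alpha)$ into the nonempty sets $A$ obtained by intersecting a class with a fiber of $\varphi^{\ell-m_0}$. Each has at most $(1-1/d)d^{\ell-m_0}$ points. Put
\[
\Theta=\sum_A\ \sum_{v\ \mathrm{admissible}}\ \sum_{\substack{x,y\in A\\x\neq y}}\lambda_v(x,y).
\]
Since $\sum_A\#A=d^\ell$, Proposition \ref{vandermonde} gives
\begin{equation}\label{upper}
\Theta\leq\frac q{d-1}\Bigl(1-\frac1d\Bigr)d^{\ell-m_0}T+O(H\ell d^\ell).
\end{equation}

For a lower bound, take a place above $\fp\in\Sigma_{c,m}$. Its inertia group preserves every $A$. By Lemma \ref{inertia}(1) it moves at least two points of $\varphi^{-m}(\alpha)$, and hence at least $2d^{\ell-m}$ points of $\varphi^{-\ell}(\alpha)$. By Lemma \ref{inertia}(2), the contribution of $\fp$ to $\Theta$ is at least $d^{\ell-m}w(\{\fp\})$. Summing over $c$ and $m$, we find
\begin{equation}\label{lower}
\Theta\geq\frac q{d-1}\Bigl(1-\frac1{d^2}\Bigr)\Bigl(1-\frac1{4d}-o(1)\Bigr)d^{\ell-m_0}T .
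\end{equation}
As $m_0$ is fixed and $H\ell=o(T)$, \eqref{upper} and \eqref{lower} imply that $(1+\frac1d)(1-\frac1{4d})\leq1$. This is false.
\end{proof}

\subsection{Maximality}

We first rule out collisions of critical orbits beyond level $N$.

\begin{lemma}\label{collision}
Let $\varphi$ be normalized, $N$-general, and defined over a field of degree at most $r$, where $N$ is large in terms of $d$ and $r$. If $\varphi^\ell(0)=\varphi^m(c)$ with $c$ critical and $m\leq\ell$, then $c=0$ and $m=\ell$.
\end{lemma}

\begin{proof}
Since $\hh(c)\leq\hh(0)$ and $\hh(0)>0$, we must have $m=\ell$. Take a sequence of counterexamples with $N\to\infty$ and $c\neq0$, choosing $\ell$ minimal in each. Then $\ell>N$. Let $T=d^\ell\hc$, and let $L$ be generated by the coefficients and the critical points, so that $\fd(L)=o(T)$.

Put $x_k=\varphi^{\ell-k}(0)$ and $y_k=\varphi^{\ell-k}(c)$. Then $x_0=y_0$ and $x_1\neq y_1$. By Proposition \ref{moving}(2) and Lemma \ref{curves}, $y_k=\mu_k(x_{k+s})$ for a periodic chain. As $x_0=\mu_0(x_s)$, we see that $s=0$ and that $\mu_0$ is the identity. Then $\mu_k$ is the identity for all $k\leq0$, and hence for all $k$ by periodicity. This contradicts $x_1\neq y_1$.
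\end{proof}

The estimate \eqref{gcd} below is a version, for varying maps, of a theorem of Huang \cite{Huang}. Estimates of this kind are used in \cite{BT} to produce transpositions.

\begin{proof}[Proof of Theorem \ref{maximal}]
For large $N$, Lemma \ref{critical} gives $\hc>0$, and Theorem \ref{stable} shows that every $G_n$ is transitive. Suppose that there is a sequence of counterexamples with $N\to\infty$, failing at levels $\ell\geq N$ with $N\ell\hh(\alpha)\leq d^\ell\hc$. Put $T=d^\ell\hc$. Then
\begin{equation}\label{range}
\ell\,(\hh(\alpha)+H)=o(T).
\end{equation}

Normalize $(\varphi,\alpha)$ by a M\"obius transformation $\nu$. Let $L$ be generated over the fixed field $K$ by the new coefficients, critical points and base point. For $\sigma\in\Gal(\Qb/L)$, the transformation $\nu^{-1}\nu^\sigma$ commutes with the original map and fixes the original base point. By Lemma \ref{symmetry} it is the identity. So $\nu$ is defined over $L$, and $\Gal(\Qb/L)$ acts on the new set $\varphi^{-\ell}(\alpha)$ through a subgroup of $G_\ell$. By \eqref{disc} and Lemma \ref{notpc}, the conditions \eqref{small} hold.

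Fix $j\geq0$ and a free critical point $c$, with $(c,j)\neq(0,0)$, and put $y_k=\varphi^{\ell-j-k}(c)$. We claim that
\begin{equation}\label{gcd}
w\bigl(\Sigma(x_0,\alpha)\cap\Sigma(y_0,\alpha)\bigr)=o(T).
\end{equation}
If $y_0\in\bP^1(\kk)$, this follows from \eqref{liouville}. If $x_0$ and $y_0$ are algebraically independent over $\kk$, apply Proposition \ref{moving}(1) to $x_k,y_k$ and $A=\varphi^{-k}(\alpha)$. Letting $k\to\infty$, we find that the union of the two sets has weight at least $h(x_0)+h(y_0)-o(T)$. Again the claim follows from \eqref{liouville}.

In the remaining case, Proposition \ref{moving}(2) and Lemma \ref{curves} give $y_k=\mu_k(x_{k+s})$ for a chain over $\kk$. We have $s\geq0$, because $\hh(y_0)\leq\hh(x_0)$. So $x_0=\psi(y_0)$, where $\psi=\varphi^s\circ\mu_0^{-1}$. The map $\psi$ is defined over $\kk$, so it has good reduction outside a set of weight $o(T)$. At a prime of good reduction, $x_0\equiv y_0\equiv\alpha$ implies $\psi(\alpha)\equiv\alpha$. Hence \eqref{gcd} follows from \eqref{liouville}, unless $\psi(\alpha)=\alpha$.

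Suppose that $\psi(\alpha)=\alpha$. If $s=0$, then $\mu_0$ is the identity by Lemma \ref{symmetry}. So $x_0=y_0$, contrary to Lemma \ref{collision}. If $s>0$, the chain relations give $\psi^k=\varphi^{sk}\circ\gamma_k$ with $\gamma_k\in\Gamma$. As $\Gamma$ is finite, some point lies in $\varphi^{-sk}(\alpha)$ for two values of $k$. Then $\alpha$ is periodic, contrary to Lemma \ref{notpc}. This proves \eqref{gcd}.

Now let $\Sigma$ consist of the primes in $\Sigma^1(x_0,\alpha)\setminus S$ at which $\varphi^m(c)\not\equiv\alpha$ for all critical $c$ and $1\leq m\leq\ell$ with $(c,m)\neq(0,\ell)$. Fix $k$. By \eqref{liouville} and \eqref{range}, the conditions with $m\leq\ell-k$ remove weight $O(d^{-k}T)+o(T)$. The condition at $\infty$, in the polynomial case, removes weight $o(T)$. The finitely many other conditions remove weight $o(T)$ by \eqref{gcd}. As $k$ is arbitrary, Lemma \ref{simple} gives $w(\Sigma)=T+o(T)$.

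By Lemma \ref{inertia}(3), an inertia group above $\Sigma$ moves at most two points of $\varphi^{-\ell}(\alpha)$. So $G_\ell$ contains the transposition of every linked pair. By Proposition \ref{linked}, there is a fiber of $\varphi$ in which all pairs are linked. Thus $G_\ell$ contains the symmetric group of this fiber, and by transitivity it contains that of every fiber. Therefore $\Gal(K_\ell/K_{\ell-1})\cong(S_d)^{d^{\ell-1}}$, a contradiction.

Finally, for a given pair $(\varphi,\alpha)$ the inequality $Nn\hh(\alpha)\leq d^n\hc$ holds for all large $n$. So the index of $G_n$ in $[S_d]^n$ is eventually constant.
\end{proof}

\section{Generic Polynomials and Generic Rational Functions}\label{generic}

The specialization used for $\fG$ in \cite{Juul} is not centered, so $\fC$ needs a separate argument.

\begin{lemma}\label{centered}
For every $n$, the Galois group of $\fC^n(x)$ over $K(s_0,\dots,s_{d-2})$ is $[S_d]^n$.
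\end{lemma}

\begin{proof}
It suffices to prove this with $\bC$ in place of $K$. Put $f_t(x)=x^d+t$. The iterates of $f_t$ are Eisenstein at $t$, so the iterates of $\fC$ are irreducible. By induction on $n$, it is enough to find a subgroup that acts as $S_d$ on one fiber of $\fC$ and fixes all the other roots of $\fC^n$.

The polynomial $f_t^n(0)\in\bZ[t]$ is monic of degree $d^{n-1}$, and its derivative is congruent to $1$ modulo $d$. So its roots are simple, as Gleason observed. Since $d^{n-1}>\sum_{1\le m<n}d^{m-1}$, there is a root $t_0$ for which $0$ has exact period $n$ under $f_{t_0}$. Then $f_{t_0}^{n-1}$ has simple roots, and the only multiple root of $f_{t_0}^n$ is $0$.

We work near the parameter $\mathbf s$ corresponding to $f_{t_0}$. Let $\beta(\mathbf s)$ be the analytic root of $\fC^{n-1}$ near $t_0$. All roots of $\fC^n$ are analytic in $\mathbf s$, except for the $d$ roots of $\fC(x)-\beta(\mathbf s)$. The function $\fC^n(0)=\fC^{n-1}(s_0)$ is a unit times $s_0-\beta(\mathbf s)$. As $t_0$ is a simple root, it follows that $s_0-\beta,s_1,\dots,s_{d-2}$ are local coordinates. So the local monodromy group is that of the family of all monic centered polynomials near $x^d$. This is $S_d$, because the tuples of distinct small numbers with sum zero form a connected set.
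\end{proof}

\begin{proof}[Proof of Theorem \ref{hilbert}]
Take $\alpha=0$. For any $n$, the $n$-th iterates of $\fC$, $\fG$ and $\Phi$ have Galois group $[S_d]^n$, by Lemma \ref{centered} and \cite[Theorem 1.1]{Juul}. By Hilbert's theorem and Lemma \ref{open}, each of the three families has a Hilbert set of $n$-general specializations with $G_n=[S_d]^n$. Let $N$ be large enough for Theorems \ref{stable} and \ref{maximal} and for Lemma \ref{critical}. Taking $n=N$ proves (2).

For a centered polynomial, the base point is the average of the finite critical points, and this remains true after normalization. So $\hh(\alpha)\ll H$. By Lemma \ref{critical}, there is a $B=B(d,K)$ with $\hh(\alpha)\leq B\hc$ for all $N$-general specializations of $\fC$. Choose $N'\geq N$ such that $NnB\leq d^n$ for all $n>N'$, and let $\cH_0$ be a Hilbert set as above for the level $N'$. On $\cH_0$ we have $G_{N'}=[S_d]^{N'}$, and Theorem \ref{maximal} applies at every higher level. This proves (1).
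\end{proof}

The specializations that are not $n$-general, or that have $G_n\neq[S_d]^n$, form a thin set in the sense of \cite{Serre} when $n$ is fixed. So the proof also shows that the conclusions of Theorem \ref{hilbert} fail only on thin sets.

\section{The Case $d=2$}\label{quadratic}

The next result does not use (V). It shows that Theorem \ref{hilbert}(1) does not extend to $\fG$ in every degree, and that some condition on $\hh(\alpha)$ is needed in Theorem \ref{maximal}.

\begin{proposition}\label{optimal}
Every Hilbert subset $\cH$ of $K^2$ contains a point at which $f(x)=x^2+s_1x+s_0$ has $\Gal(f^n(x)/K)\not\cong[S_2]^n$ for some $n$.
\end{proposition}

\begin{proof}
Write $f(x)=(x-\gamma)^2+\gamma+t$, so that $K(s_0,s_1)=K(\gamma,t)$. Then $f^n(\gamma)=\gamma+p_n(t)$, where $\deg p_n=2^{n-1}$. The fields $K(\gamma,t,u_n)=K(t,u_n)$, with $u_n^2=\gamma+p_n(t)$, are pairwise distinct quadratic extensions of $K(\gamma,t)$.

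An irreducible polynomial becomes reducible over only finitely many quadratic extensions. So there is an $n\geq2$ such that the polynomials defining $\cH$ remain irreducible over $K(t,u_n)$. Hilbert's theorem in the variables $t,u_n$ now gives a point of $\cH$ at which $f^n(\gamma)$ is a square in $K$. For $n\geq2$, the chain rule shows that the discriminant of $f^n$ is $f^n(\gamma)$ times a square. So either $f^n$ has a multiple root, or its Galois group contains no odd permutation.
\end{proof}

\section{Applications}\label{applications}

\subsection{Primes Dividing Orbits}

For $a_0\in K$, let $P_\varphi(a_0)$ be the set of primes $\fp$ such that $\varphi^m(a_0)\equiv0\pmod\fp$ for some $m\geq1$. For each $\epsilon>0$ there is a Hilbert set of polynomials on which all these sets have density less than $\epsilon$; see \cite[Lemma 9.1]{Odoni} and \cite[Theorem 6.5]{Juul}. We can now replace $\epsilon$ by zero.

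\begin{theorem}
Assume \textup{(V)}, and let $\varphi$ be as in Theorem \ref{hilbert}(2). Then $P_\varphi(a_0)$ has natural density zero for every $a_0\in K$.
\end{theorem}

\begin{proof}
No $\varphi^m(a_0)$ with $m\geq1$ is zero, because $\varphi$ has no zero in $\bP^1(K)$. Fix $n$. All but finitely many $\fp\in P_\varphi(a_0)$ are primes of good reduction, keep the points of $\varphi^{-n}(0)$ distinct, and divide $\varphi^m(a_0)$ for some $m\geq n$. At such a prime, $\varphi^{m-n}(a_0)$ reduces to a rational point of $\bar\varphi^{-n}(0)$. So Frobenius fixes a point of $\varphi^{-n}(0)$.

Write $\FPP$ for the proportion of elements having a fixed point. By the Chebotarev density theorem, the upper density of $P_\varphi(a_0)$ is at most
\[
\FPP(G_n)\leq\bigl[[S_d]^n:G_n\bigr]\cdot\FPP([S_d]^n).
\]
The index is bounded, and $\FPP([S_d]^n)\to0$ by \cite[Lemma 4.3]{Odoni}.
\end{proof}

\subsection{Factorizations of Iterates}

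A polynomial $f$ has a \emph{newly reducible} $n$-th iterate over $K$ if $f^{n-1}$ is irreducible and $f^n$ is not. Fein and Schacher \cite{FS} showed that, for all $d,n\geq2$, this happens over some number field. Illig, Jones, Orvis, Segawa and Spinale \cite[\S1]{IJOSS} ask whether the least degree of such a field tends to infinity with $n$. Theorem \ref{stable} immediately gives the following partial answer.

\begin{corollary}
Assume \textup{(V)}, and let $N=N(d,r)$ be as in Theorem \ref{stable}. Suppose that a polynomial $f$ of degree $d$ has a newly reducible $n$-th iterate over a number field of degree at most $r$, where $n>N$. Then $f$ is not $N$-general.
\end{corollary}

Thus the answer is yes, in every degree, for polynomials with simple finite critical points and no relations among their orbits. For fixed $d$ and $r$, the polynomials that remain lie on finitely many hypersurfaces, and we leave the question open for them.

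\end{document}
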